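\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}

\title{SEPARATING GLUON RADIATION IN\\ TOP PRODUCTION AND DECAY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gluons from top production and from top decay overlap in phase space, and cuts separate them only approximately. We construct weights for which production-stage radiation averages to zero exactly, to all orders in $\alpha_s$ in the narrow-width limit. They measure multipoles of the decay-stage radiation in the top rest frame, yet require neither that frame, the neutrino momentum nor $m_t$. We obtain ratios common to the Tevatron and the LHC, and evaluate one infinite family of moments in closed form at order $\alpha_s^3$ in the cross section.
\end{abstract}

\section{Tevatron}

A gluon belongs in a reconstructed top momentum only if it was radiated in the decay. Orr, Stelzer and Stirling~\cite{OSS} computed production- and decay-stage emission together at order $\alpha_s^3$. They found the two comparable and overlapping at the Tevatron, and concluded that experiment has no clear means of telling them apart.

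The calculation has since been carried to next-to-leading order, with on-shell~\cite{MSS} and off-shell~\cite{BHKW} tops and with two extra jets~\cite{BLSW}. The two-loop amplitudes for $t\to bWg$ are now known as well~\cite{BH}. Separating the stages by observable quantities has nevertheless remained approximate. Kinematic taggers~\cite{KRW} and jet substructure~\cite{MST} enrich one component. A recent study~\cite{PKO} recovers the production-stage spectrum to about 5--12\% in simulation, using a window around $m_t$ and an extrapolation in the $b$ direction. We show here that the decay stage can be isolated exactly, on average over events. We know of no earlier result of this kind.

Consider a top that decays semileptonically. Let $\ell$ be the momentum of the charged lepton and $b$ that of the $b$ quark from the same decay. For a bottom hadron of momentum $B$ one may use the lightlike vector $b=B-m_B^2\,\ell/(2\ell\cdot B)$. Let $k$ run over the partons or hadrons of the event, which we treat as massless. From the three laboratory directions form the complex number
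\be
c=\frac{\hat k\cdot(\hat b-\hat\ell)+i\,\hat k\cdot(\hat\ell\times\hat b)}{1-\hat\ell\cdot\hat b},
\label{c}
\ee
which equals $1$ when $k$ is parallel to $b$. With $s=2\ell\cdot b$, $s_b=2k\cdot b$ and $s_\ell=2k\cdot\ell$, our weights are
\be
W(c)=f(s)\,s_b^{\alpha}\,s_\ell^{\beta}\,P_n^{(\alpha,\beta)}(c),
\qquad n\ge2,\quad \alpha,\beta=0,1,2,\dots
\label{W}
\ee
Here $P_n^{(\alpha,\beta)}$ is a Jacobi polynomial and $f$ is any bounded function that vanishes below some $s_0>0$. Since $|c|^2\le4E_\ell E_b/s$, the weights are nonsingular. The simplest is the Legendre weight $f(s)P_2(c)$.

Let $g(k)$ be any function of the laboratory momentum, for example a cut on $E_T$ and rapidity. Let $\la\cdots\ra$ denote the average per top, with no cut on $\ell$ and $b$ other than $f$; further cuts are treated in Sec.~2. Our main results are
\be
\Big\la\sum_{k\,\notin\,{\rm decay}}g(k)\,W(c)\Big\ra=0
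\label{A}
\ee
for any production mechanism and any polarization, and
\be
\Big\la\sum_{{\rm all}\ k}g(k)\,W(c)\Big\ra
=\Big\la\sum_{k\,\in\,{\rm decay}}g(k)\,W(c^*)\Big\ra
\label{B}
\ee
for tops that are unpolarized on average. Here $c^*$ is Eq.~(\ref{c}) evaluated in the top rest frame. The left side of Eq.~(\ref{B}) does not ask where any particle $k$ came from or how the top was moving.

Our one dynamical assumption is narrow-width factorization, which is how the two stages are defined in Refs.~\cite{MSS,BLSW}. Let $p$ be the top momentum and $Y$ its decay products in its rest frame. Let $X$ be everything else, including initial-state radiation, the antitop decay, the underlying event and pile-up. Because the top has spin $\frac12$,
\be
d\sigma=d\sigma_P(p,X)\,dD(Y)\,\big[1+\vec S(p,X)\cdot\vec A(Y)\big].
\label{nwa}
\ee
The decay distribution $dD$ is invariant under rotations of $Y$, the analyzing power $\vec A$ rotates as a vector, and $\vec S$ contains all spin correlations. Nothing else about these quantities will be needed, so any number of loops and emissions is allowed at either stage.

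We first derive Eq.~(\ref{A}). That a spin-$\frac12$ parent produces no multipoles beyond the dipole in its rest frame is an old result~\cite{spin}. Our task is to show that $W$ has no monopole or dipole in {\em any} frame.

We use spinor products with $\la ij\ra[ji]=2\,i\cdot j$. Let $r$ be a lightlike vector opposite to $k$ in the laboratory, and put $\zeta_i=\la ri\ra/\la ki\ra$. Up to a common factor, $\zeta_i=\cot(\theta_i/2)\,e^{-i\phi_i}$ in polar coordinates about $\hat k$. Substitution in Eq.~(\ref{c}) and the Schouten identity give, respectively,
\be
c=\frac{\zeta_b+\zeta_\ell}{\zeta_b-\zeta_\ell},\qquad
\zeta_b-\zeta_\ell=\frac{\la kr\ra\la\ell b\ra}{\la kb\ra\la k\ell\ra}.
\label{zeta}
\ee
For two independent auxiliary spinors $\lambda$ and $\tilde\lambda$, define
\be
\Phi=\frac{\la\lambda b\ra^{n+\alpha}\,\la\lambda\ell\ra^{n+\beta}\,
[b\tilde\lambda]^{\alpha}\,[\ell\tilde\lambda]^{\beta}}{\la\ell b\ra^{n}} .
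\ee
The spinor phases of $\ell$ and $b$ cancel, so $\Phi$ depends only on their momenta. It is Lorentz invariant, and it is a homogeneous polynomial of degree $2n+\alpha+\beta$ in $\lambda$ and $\alpha+\beta$ in $\tilde\lambda$. Its coefficients, as functions of $\ell$ and $b$, therefore span the irreducible Lorentz representation
\be
(j_1,j_2)=\Big(n+\frac{\alpha+\beta}{2},\ \frac{\alpha+\beta}{2}\Big).
\label{rep}
\ee
Now choose $\lambda=\lambda_k+\tau\lambda_r$ and $\tilde\lambda=\tilde\lambda_k$. By Eq.~(\ref{zeta}),
\be
\Phi=\la kr\ra^n\,s_b^\alpha s_\ell^\beta\,
\frac{(1+\tau\zeta_b)^{n+\alpha}(1+\tau\zeta_\ell)^{n+\beta}}{(\zeta_b-\zeta_\ell)^n}.
\ee
Since $\zeta_{b,\ell}/(\zeta_b-\zeta_\ell)=(c\pm1)/2$, the coefficient of $\tau^n$ in the fraction is
\be
\sum_{j=0}^n\binom{n+\alpha}{n-j}\binom{n+\beta}{j}
\Big(\frac{c+1}{2}\Big)^{n-j}\Big(\frac{c-1}{2}\Big)^{j}=P_n^{(\alpha,\beta)}(c).
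\ee
Thus at fixed $k$ and $r$ the weight $W$ belongs to the representation (\ref{rep}).

Under the rotation group of any frame, this representation contains only the spins $j_1-j_2,\dots,j_1+j_2$, all of which are at least $n$. Fix $p$, $X$ and a particle $k$ in $X$. Since $dD$ is invariant, we may average over rotations $R$ of $Y$ before integrating. As a function of $R$, the bracket in Eq.~(\ref{nwa}) is a combination of the Wigner functions $D^0$ and $D^1$, while $W$ is a combination of $D^j$ with $j\ge2$. Their product averages to zero by orthogonality, which proves Eq.~(\ref{A}).

For Eq.~(\ref{B}), take $k$ in $Y$ and let $r^*$ be opposite to $k$ in the top rest frame. Spinor space is two-dimensional, so $\lambda_r=a\lambda_{r^*}+a'\lambda_k$ with $a\ne0$. Hence $\zeta_i=a\zeta_i^*+a'$ and
\be
c=c^*+\frac{2a'/a}{\zeta_b^*-\zeta_\ell^*}.
\label{shift}
\ee
Rotate $Y$ about the direction of $k$ in the top frame. This leaves $g(k)$, $a$, $a'$, $c^*$ and the three invariants unchanged, and takes the last term of Eq.~(\ref{shift}) once around a circle. The mean of a polynomial over a circle is its value at the center. So $W(c)$ averages to $W(c^*)$ in the spin-independent part of Eq.~(\ref{nwa}).

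The spin-dependent part involves only $\bar S(p)$, the mean of $\vec S$ over $X$. Together with Eq.~(\ref{A}), this proves Eq.~(\ref{B}) when $\bar S=0$. A weaker condition suffices if $g$ depends only on the laboratory energy. At fixed $p$, the spin-dependent part of either side is then a rotational invariant of $\vec p$ and $\bar S$ that is linear in $\bar S$. It is therefore proportional to $\vec p\cdot\bar S$.

For QCD production from unpolarized beams, with no selection on the antitop decay, parity gives $\vec p\cdot\bar S=0$ to all orders. The remaining normal polarization is a small loop effect~\cite{BBU}. Thus Eq.~(\ref{B}) holds to all orders for $g=g(E)$, and for every $g$ with tree-level production. In other cases it acquires a term linear in $\bar S$, which by Eq.~(\ref{A}) still involves only decay-stage particles.

The family (\ref{W}) is complete in the following sense. We used two properties: (i) there is no spin-0 or spin-1 component in any frame, and (ii) means over circles in $c$ equal central values. At fixed $s$, every polynomial in $s_b,s_\ell,c,\bar c$ with both properties is a combination of the weights (\ref{W}) and their complex conjugates.

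To see this, note that (ii) makes the polynomial harmonic in $c$. It can then be expanded in the terms $s_b^\alpha s_\ell^\beta P_n^{(\alpha,\beta)}(c)$, $n\ge0$, and their conjugates. The functions obeying (i) form a linear space that is invariant under Lorentz transformations and under the rescaling $\ell\to\xi\ell$, $b\to b/\xi$. Distinct terms differ either in their representation or in their scaling exponent $\beta-\alpha$. Each term must therefore obey (i) separately, as must the whole representation it generates. That representation contains spin $n$, which excludes $n=0$ and $n=1$.

\section{LHC}

Production-stage emission dominates at the LHC~\cite{OSS}. By Eq.~(\ref{A}) it adds fluctuations to our moments but no bias. The dependence on the top momentum distribution can be removed too. Let $g$ be homogeneous of degree $d$, for example $E^d$ or $E_T^d\,\theta(\eta_0-|\eta|)$. Under the same conditions as Eq.~(\ref{B}),
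\be
\frac{\big\la\sum_{{\rm all}\ k}g(k)\,W(c)\big\ra}{\la g(\ell)\ra}
=\frac{\big\la\sum_{k\,\in\,{\rm decay}}\omega^d\,W(c^*)\big\ra}{\la\omega_\ell^{\,d}\ra},
\label{univ}
\ee
where $\omega$ and $\omega_\ell$ are the energies of $k$ and $\ell$ in the top frame. The right side is a property of the top decay alone. It is the same at the Tevatron and the LHC and involves no parton distributions.

The reason is that in an unpolarized decay the direction of $k$ is isotropic, independently of the rotational invariants $\omega$ and $W(c^*)$. On the right of Eq.~(\ref{B}) we may thus replace $g(k)$ by $a_g\omega^d$. Here $a_g$ is the mean of $g$ for an isotropic lightlike vector of unit energy, boosted with the top. Likewise $\la g(\ell)\ra=a_g\la\omega_\ell^d\ra$, and $a_g$ cancels.

Boost-independent features of a single decay product were found in Refs.~\cite{KSSY,AFK}, and the energy correlators of boosted bosons have been related to their rest-frame values~\cite{boost}. Those relations apply to particles already known to come from the decay. The sum on the left of Eq.~(\ref{univ}) runs over the whole event.

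This bears on the question of which gluons to include in a mass measurement. Take $d=0$, $\alpha=0$, $\beta=1$ and $n=2$:
\be
{\cal M}^2=\frac{1}{\la g(\ell)\ra}\Big\la f(s)\sum_{{\rm all}\ k}g(k)\;\ell\cdot k\;(5c^2-2c-1)\Big\ra .
\label{mass}
\ee
The sum includes the $b$ itself. It is linear in the particle energies, so soft emissions and collinear splittings leave it unchanged. At lowest order only $k=b$ contributes, and ${\cal M}^2=\la s f(s)\ra_0$. The Born distribution of $s$ is proportional to $(s+m_W^2)(m_t^2-m_W^2-s)$, so for $f\to1$
\be
{\cal M}^2=\la s\ra_0=\frac{m_t^4-m_W^4}{2(m_t^2+2m_W^2)} .
\label{born}
\ee
Equation~(\ref{mass}) is thus a version of the lepton--$b$-jet mass observable~\cite{BMS} without a jet cone. Its higher-order corrections are those of the decay, as given by Eq.~(\ref{univ}).

Detector cuts on $\ell$ and $b$ spoil the rotational average behind Eq.~(\ref{A}), but the cancellation can be restored exactly. We use the Lorentz Casimir operators, which also underlie the partial-wave analysis of energy correlators~\cite{blocks}. Let $\vec J$ and $\vec K$ generate rotations and boosts of the pair $(\ell,b)$ at fixed $k$, and define
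\be
C_1=\vec J^{\,2}-\vec K^2,\qquad C_2=\vec K\cdot\vec J,\qquad
{\cal C}=C_2\,(C_2^2+C_1).
\ee
Then Eq.~(\ref{A}) holds with $W$ replaced by ${\cal C}h$, for {\em any} smooth function $h(\ell,b,k)$. Since ${\cal C}$ is a differential operator, ${\cal C}h$ is supported inside the acceptance whenever $h$ is. This covers $E_T$, rapidity and $\Delta R$ cuts on $\ell$, $b$ and $k$.

Because ${\cal C}$ commutes with the projectors onto each spin in any frame, it is enough to show that it annihilates spins 0 and 1. On a rotational scalar $C_2$ vanishes. For a vector multiplet, $J_iv_j=i\epsilon_{ijl}v_l$ and so $C_2v_j=i\epsilon_{ijl}K_iv_l$. Applying this twice and using $[K_i,K_j]=-i\epsilon_{ijl}J_l$, we find
\be
C_2^2\,v_j=\vec K^2v_j-K_iK_jv_i=(\vec K^2-2)\,v_j-K_j(\vec K\cdot\vec v).
\ee
Thus $(C_2^2+C_1)v_j=-K_j(\vec K\cdot\vec v)$. The remaining factor $C_2$ commutes with $K_j$ and annihilates the scalar $\vec K\cdot\vec v$, which completes the proof.

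On the representation (\ref{rep}) we have $C_1=n^2+\kappa^2-1$ and $C_2=\pm in\kappa$, with $\kappa=n+\alpha+\beta+1$ and a sign set by the chirality convention. Hence ${\cal C}W=\mu W$, where
\be
\mu=\mp in\kappa\,(n^2-1)(\kappa^2-1)\ne0 .
\ee
Let $\chi$ be a smooth function equal to one well inside the acceptance and zero outside it. The weight ${\cal C}(\chi W)/\mu$ agrees with $W$ in the interior, and its modification near the edge restores Eq.~(\ref{A}). The surviving decay-stage moment then depends on the top momentum distribution, so Eqs.~(\ref{B}) and (\ref{univ}) do not carry over.

\section{Comparison with parton showers}

Reference~\cite{OSS} found too little decay-stage radiation in one version of HERWIG and too much in the next, a comparison that was clearest in $e^+e^-$ collisions near threshold. Matrix-element corrections followed~\cite{CS}, and showers for top decay are still being refined~\cite{showers}. Our weights isolate the same radiation at a hadron collider and supply an analytic benchmark for it.

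Put $Q_n=P_n-P_{n+1}$ with $n\ge2$. Since $Q_n(1)=0$, the $b$ quark and exactly collinear gluons drop out. Take $m_b=0$, an on-shell $W$, and any $g$ that vanishes at least linearly for soft $k$. The complete order-$\alpha_s^3$ cross section for production and decay then gives
\be
\Big\la f(s)\sum_{{\rm all}\ k}g(k)\,Q_n(c)\Big\ra
=\frac{C_F\alpha_s}{\pi(n+1)}\int_0^1\!dz\,\frac{1+z^2}{1-z}\,
\Big\la f(zs)\,g\big((1-z)b\big)\Big\ra_0 ,
\label{exact}
\ee
where $\la\cdots\ra_0$ is the average over lowest-order events. Although the splitting function appears, no soft or collinear approximation has been made. Hard gluons at large angles are fully included.

To derive this, note that by Eq.~(\ref{B}) we need only the unpolarized decay $t\to b\ell\nu g$. After averaging over its orientation, $g$ becomes a function of $\omega=p\cdot k/m_t$. We fix $\omega$ and work in the rest frame of $P=p-k$. This frame is reached from the top frame by a boost along $k$, which leaves $c^*$ unchanged by Eq.~(\ref{zeta}). At fixed $b$, $\ell$ and $\nu$ in this frame, the gluon energy is fixed and phase space is uniform in $\hat k$.

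The matrix element is well known~\cite{JK}. Add the emissions from $t$ and $b$, take $b$ as the reference vector of the gluon polarization, and apply the Fierz identity. Up to phases and a common constant, the amplitudes for the two gluon helicities are
\begin{align}
M_-&=\frac{\la k|P|b]\la b\nu\ra+2p\cdot k\,\la k\nu\ra}{[kb]\;p\cdot k}\;[\ell|u ,\\
M_+&=\frac{\la b\nu\ra}{\la bk\ra\;p\cdot k}\,
\Big(\la b|P|k]\,[\ell|-\la b|k|\ell]\,[k|\Big)u ,
\end{align}
where $u$ is the top spinor. Summing over the top spin gives
\begin{align}
s_b\,(p\cdot k)^2\sum|M|^2={}&
\big|\la k|P|b]\la b\nu\ra+2p\cdot k\,\la k\nu\ra\big|^2\,(2P\cdot\ell+s_\ell)\nonumber\\
&+2b\cdot\nu\,\Big\{\big|\la b|P|k]\big|^2(2P\cdot\ell+s_\ell)+2p\cdot k\;s_bs_\ell\nonumber\\
&\qquad\qquad-2\,{\rm Re}\,\la b|P|k]\la k|P|\ell]\la\ell|k|b]\Big\}.
\end{align}
Apart from the constant $p\cdot k$, no term contains more than two powers of $k$. Hence
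\be
\sum|M|^2=\frac{N(\hat k)}{1-x},\qquad x=\cos\theta=\hat k\cdot\hat b ,
\ee
where $N$ is a polynomial of degree at most two.

Let $\psi$ be the azimuth of $k$ about $b$, measured from the lepton, and let $\gamma=\cot(\theta_{\ell b}/2)$. Equation~(\ref{c}) becomes $c^*=x-\gamma\sin\theta\,e^{i\psi}$, and we can write
\be
N=N_0(x)+\sum_{j=1}^2\sin^j\!\theta\,\big[N_j(x)\,e^{-ij\psi}+{\rm c.c.}\big],
\qquad \deg N_j\le2-j .
\ee
Expanding $Q_n(c^*)$ about $x$ and averaging over $\psi$, we obtain
\be
\int\frac{d\psi}{2\pi}\,\frac{N\,Q_n(c^*)}{1-x}
=\frac{N_0\,Q_n}{1-x}-\gamma(1+x)N_1Q_n'
+\frac{\gamma^2}{2}(1-x)(1+x)^2N_2Q_n'' .
\ee

Now integrate over $-1\le x\le1$, where $Q_n$ is orthogonal to all linear functions. In the last two terms we integrate by parts. The boundary terms vanish because of the explicit factors of $1\pm x$ and because $Q_n(1)=0$. What remains is $Q_n$ times a linear function, which integrates to zero. In the first term we may replace $N_0(x)$ by $N_0(1)$, since $[N_0(x)-N_0(1)]/(1-x)$ is linear. Finally, the Christoffel--Darboux formula gives
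\be
\frac{Q_n(x)}{1-x}=\frac1{n+1}\sum_{j=0}^n(2j+1)P_j(x),
\qquad\hbox{so}\qquad
\int_{-1}^1\frac{Q_n(x)\,dx}{1-x}=\frac{2}{n+1}.
\label{cd}
\ee

Only $N_0(1)$, the residue of the collinear pole, has survived. It is fixed by collinear factorization~\cite{AP}: as $x\to1$, the emission probability tends to the Born distribution times
\be
\frac{C_F\alpha_s}{2\pi}\,\frac{1+z^2}{1-z}\,dz\,\frac{dx}{1-x}.
\label{ap}
\ee
Here $\omega=(1-z)\omega_0$, where $\omega_0=(m_t^2-m_W^2)/2m_t$ is the Born energy of the $b$, and $s$ is $z$ times its Born value. An isotropic gluon of this energy has the same laboratory distribution as $(1-z)b$ in Born events. Combining Eqs.~(\ref{cd}) and (\ref{ap}) proves Eq.~(\ref{exact}).

For $g$ of degree one and $f\to1$, the ratio (\ref{univ}) now follows from $\int_0^1(1+z^2)\,dz=\frac43$, Eq.~(\ref{born}) and the Born relation $2m_t\omega_\ell=s+m_W^2$. With $\rho=m_W^2/m_t^2$,
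\be
\frac{\big\la\sum_{{\rm all}\ k}g(k)\,Q_n(c)\big\ra}{\la g(\ell)\ra}
=\frac{8C_F\alpha_s}{3\pi(n+1)}\,\frac{(1-\rho)(1+2\rho)}{1+2\rho+3\rho^2}+O(\alpha_s^2).
\ee
For $\rho=0.217$ this is $0.81\,\alpha_s/(n+1)$, at either collider and for any rapidity range in $g$.

A correct collinear limit does not guarantee that a shower reproduces Eq.~(\ref{exact}). If the pattern (\ref{ap}) is cut off at $\theta=90^\circ$, for instance, the integral (\ref{cd}) for $n=2$ changes from $2/3$ to $5/6$. Retuning initial-state radiation cannot hide such a discrepancy, because of Eq.~(\ref{univ}).

These results have definite limits. The separation is statistical, so it does not label individual jets, and it gives the multipoles $n\ge2$ rather than the total decay-stage rate. The $b$ must be paired with its own lepton, which calls for charge tagging or a correction for wrong pairings. Equation~(\ref{nwa}) omits color reconnection and the interference between the stages, which matters for $\omega\lesssim\Gamma_t$~\cite{KOS}; we have not bounded these effects or those of hadron masses. We have also run no simulation. The statistical precision attainable at the LHC remains to be determined, particularly for the edge terms of Sec.~2, which contain high derivatives.

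\end{document}
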